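# Equidimensional models of Calabi–Yau fibrations and their singularities

Claude

*Autonomous unpublished manuscript*

The starting point of this paper is Grassi's work [G] on elliptic threefolds. By a *Calabi–Yau fibration* we mean a morphism $\pi:X\to S$ with connected fibers, between normal complex projective varieties, whose geometric generic fiber is birational to a terminal variety with $K\sim_{\mathbb Q}0$. Elliptic, K3 and abelian fibrations are examples, and conjecturally so is every Iitaka fibration. We put $d=\dim S$ and assume $d\ge2$.

A *model* of $\pi$ is a birationally equivalent fibration $\bar\pi:\bar X\to B$ such that $\bar X$ is klt and $K_{\bar X}$ is $\mathbb Q$-linearly equivalent to a pullback from $B$. We measure its singularities by $\operatorname{mld}(\bar X)$, the least log discrepancy of a divisor exceptional over $\bar X$. The model is terminal when $\operatorname{mld}(\bar X)>1$.

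Miranda [Mi] and Nakayama [N] construct equidimensional terminal models of elliptic threefolds by modifying the base. Grassi shows that the sign of a discrepancy decides whether such a model exists after a contraction of the base surface [G, Theorem 2.5]. She deduces that equidimensionality is compatible with the minimal model program [G, Corollary 2.7]. For elliptic fibrations of higher dimension, Grassi and Wen [GW] obtain terminal models which are equidimensional outside codimension three in the base.

For arbitrary fibers, Abramovich and Karu [AK] achieve equidimensionality with no condition on the canonical class. Ambro, Cascini, Shokurov and Spicer [ACSS, §2] show that it survives the minimal model program of a pair with reduced vertical boundary. The resulting pairs are log canonical, and no uniform bound on the singularities of the total space is obtained.

Here we find the best possible bound.

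> *Every Calabi–Yau fibration has a $\mathbb Q$-factorial equidimensional model with*
> $$\operatorname{mld}(\bar X)>\frac1{d-1}$$
> *(Theorem 3.1). For every $d\ge3$, no larger constant works (Theorem 4.1).*

The bound is independent of the dimension of the fibers. For $d=2$ it gives terminal singularities, and in §2 we extend Grassi's criterion and its corollary to all Calabi–Yau fibers. For $d\geq3$ it follows that equidimensional models with terminal, or even canonical, singularities need not exist over any birational model of the base.

In §3 we prove existence by a form of Miranda's algorithm which uses no classification of singular fibers. In §4 we construct the examples.

## §1. Some tools

**(1.1)** Unless it is called lexicographic, a *valuation* is either trivial or a positive rational multiple of some $\operatorname{ord}_E$, with $E$ a prime divisor on a birational model. Log discrepancies $A_V$ and $A_{V,\Delta}$ are extended to valuations by homogeneity. They are then unchanged under crepant finite covers [KM, 5.20]. For a rational top form $\omega$ we put $A_\omega(\lambda\operatorname{ord}_E)=\lambda(1+\operatorname{ord}_E\omega)$.

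A prime divisor $E$ over $X$ is *vertical* if $\operatorname{ord}_E$ is nontrivial on $\mathbb C(S)$. Its restriction is then $m_E\operatorname{ord}_\Gamma$ for a prime divisor $\Gamma$ over $S$, and we say that $E$ *lies over* $\Gamma$. An *exceptional divisor of a fibration* is a prime divisor of the total space whose image has codimension at least two.

**(1.2)** Fix a rational $r$-canonical form $\Omega\neq0$ on $X$ which is regular on a resolution of the generic fiber. Put $o(E)=\frac1r\operatorname{ord}_E\Omega$. On each variety $Y$ birational to $X$ we take $K_Y=\sum o(E)E$.

The horizontal part of $K_Y$ is effective. On a model it must therefore vanish, and $K_{\bar X}=\bar\pi^*D$ as divisors, for a unique $D$.

**Definition 1.3.** With $E$ running over the divisors lying over $\Gamma$, put
$$\ell(\Gamma)=\min_E\frac{o(E)}{m_E},\qquad c(\Gamma)=\min_E\frac{o(E)+1}{m_E}.$$
The *weight* of $E$ is $a(E)=o(E)+1-m_E\,c(\Gamma)\ge0$.

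Both minima are attained on a log resolution over the generic point of $\Gamma$, and $0<c-\ell\le1$. The weight is a normalization of the weight function of [MN]. For a component of multiplicity one in a Kodaira fiber, it is the coefficient $a_k$ of [G, Table 1].

Fix a rational top form $\omega$ on $S$, and use it to define the canonical divisor of every base. The canonical bundle formula [A1, Theorem 0.2] gives a resolution $S_0\to S$ and a $\mathbb Q$-divisor $J$ on $S_0$, the moduli part, such that
$$c(\Gamma)=A_\omega(\Gamma)+\operatorname{ord}_\Gamma J\quad\text{for all }\Gamma.\tag{1.3.1}$$
In particular the weights have bounded denominators.

**(1.4)** We use the following known results.

(1.4.1) A klt pair with rational boundary, projective over a base, has a $\mathbb Q$-factorial good relative minimal model if its very general fiber has a good minimal model ([HX, Theorem 2.12] and [BCHM]).

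(1.4.2) If $K_{\bar X}=\bar\pi^*D$ on a model, then $D\sim_{\mathbb Q}K_B+\Lambda$ for a klt pair $(B,\Lambda)$ [A2, Theorem 0.2].

(1.4.3) A klt pair has finitely many exceptional divisors of log discrepancy $\le1$. Any set of them, possibly empty, is the set extracted by a $\mathbb Q$-factorial projective modification [BCHM, Corollary 1.4.3].

(1.4.4) In bounded dimension, log canonical thresholds of integral divisors with respect to pairs with coefficients in a DCC set satisfy the ascending chain condition [HMX, Theorem 1.1].

The next lemma is a form of [K+, 18.22].

**Lemma 1.5.** *Let $x\in V$ be a klt germ of dimension $n$. Let $D_i$ be effective $\mathbb Q$-Cartier Weil divisors through $x$ such that $(V,\sum b_iD_i)$ is log canonical, with $b_i>0$. Let $x'\in V'$ be the abelian cover, étale in codimension one, obtained by taking roots of equations of Cartier multiples of the $D_i$. Thus $D_i$ pulls back to a Cartier divisor $\{t_i=0\}$. Then:*

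*(1.5.1) $\sum b_i\le n$.*

*(1.5.2) If $\sum b_i>n-1$, then $V'$ is smooth.*

*(1.5.3) If $b_1=\dots=b_{n-1}=1$, the scheme $t_1=\dots=t_{n-1}=0$ is a smooth or nodal curve. If there is a further $D_i$, this curve and $V'$ are smooth. If moreover $b_n=1$, then $t_1,\dots,t_n$ are coordinates.*

*Proof.* The cover $V'$ is klt, hence Cohen–Macaulay, and the pulled back pair is log canonical. By adjunction, a Cartier divisor of coefficient one in a Cohen–Macaulay semi-log-canonical pair is again semi-log-canonical, with the restricted boundary [Ko, §2.1]. Apply this $n-1$ times. A semi-log-canonical curve is nodal, and its boundary lies in the smooth locus and has coefficients $\le1$. This proves (1.5.3).

Put $\beta=\sum b_i$. The pair $(V',\mathfrak m_{x'}^\beta)$ is log canonical. So we may replace the boundary by general members of $\mathfrak m_{x'}$ with coefficients $1,\dots,1,\beta-\lfloor\beta\rfloor$. The same argument now gives (1.5.1) and (1.5.2). ∎

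## §2. Contracting: terminal models over a given base

In this section we extend [G, 2.5 and 2.7]. The methods are standard; compare [Ka] and [GW].

**Lemma 2.1.** *Let $g:Y\to B$ be birationally equivalent to $\pi$, with $Y$ smooth. Let $(Y,\Theta)$ be klt, with $\Theta$ vertical. Suppose that*
$$K_Y+\Theta=g^*D+R,\qquad R\ge0,$$
*and that each prime divisor of $B$ is dominated by a prime divisor of $Y$ not contained in $\operatorname{Supp}R$. Then $(Y,\Theta)$ has a $\mathbb Q$-factorial minimal model $\bar X$ over $B$, and $Y\dashrightarrow\bar X$ contracts $R$.*

*Proof.* By (1.4.1) there is such an $\bar X$ on which the transform $\bar R$ is relatively semiample. It defines $h:\bar X\to B'$, with $B'\to B$ birational. Here $\bar R=h^*R'$, with $R'$ effective and ample over $B$.

On a common resolution the pullback of $R$ is at least that of $\bar R$. The hypothesis therefore forces $R'$ to be exceptional over $B$. The negativity lemma gives $R'=0$. ∎

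For $B$ birational to $S$, put $L_B=\sum_{\Gamma\subset B}\ell(\Gamma)\Gamma$. For elliptic threefolds this is the class $K_B+\Lambda_B$ of [G]. If $L_B$ is $\mathbb Q$-Cartier, define
$$\delta(\Gamma,B)=\ell(\Gamma)-\operatorname{ord}_\Gamma L_B .$$

**Theorem 2.2.** *Assume that $L_B$ is $\mathbb Q$-Cartier.*

*(2.2.1) There is a terminal model over $B$ if and only if $\delta(\Gamma,B)\ge0$ for all $\Gamma$. It can be chosen $\mathbb Q$-factorial.*

*(2.2.2) Every such model has $K_{\bar X}=\bar\pi^*L_B$. It has no exceptional divisors if and only if $\delta(\Gamma,B)>0$ for all $\Gamma$ exceptional over $B$.*

*(2.2.3) If some $\delta(\Gamma,B)$ is negative, every birationally equivalent fibration over $B$ with terminal total space has an exceptional divisor.*

*Proof.* Let $\bar X$ be a terminal model, with $K_{\bar X}=\bar\pi^*D$. The discrepancy of a divisor $E$ lying over $\Gamma$ is $o(E)-m_E\operatorname{ord}_\Gamma D$. It is nonnegative, and it vanishes exactly when $E$ is a divisor on $\bar X$. Taking $\Gamma\subset B$ gives $D=L_B$. Taking $\Gamma$ arbitrary gives (2.2.2) and the necessity in (2.2.1).

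Conversely, suppose $\delta\ge0$, and take any birationally equivalent $g:Y\to B$ with $Y$ smooth. Lemma 2.1 applies with $\Theta=0$ and $D=L_B$, and it produces a terminal model.

Finally, if $Y$ is terminal and $g:Y\to B$ has no exceptional divisors, then $K_Y\ge g^*L_B$. Hence $o(E)\ge m_E\operatorname{ord}_\Gamma L_B$ for all vertical $E$, that is, $\delta\ge0$. ∎

**Corollary 2.3.** *Every Calabi–Yau fibration has a $\mathbb Q$-factorial terminal model without exceptional divisors over a $\mathbb Q$-factorial modification $B$ of $S$. Such a model also exists over each birational step of an $L_B$-minimal model program.*

*In particular, if $d=2$ there is an equidimensional terminal model for which either $K_{\bar X}$ is nef or the base has an $L_B$-negative contraction of fiber type.*

*Proof.* Apply (1.4.1) over $S_0$. This gives a terminal model over some modification $B_1\to S_0$. Put $\Delta=L_{B_1}-K_{B_1}-J$, where $J$ is pulled back to $B_1$. By (1.3.1),
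$$A_{B_1,\Delta}(\Gamma)=c(\Gamma)-\ell(\Gamma)+\delta(\Gamma,B_1).$$
So $\Delta$ is effective, $(B_1,\Delta)$ is klt, and the divisors with $\delta=0$ have log discrepancy $\le1$. Extract exactly these by (1.4.3), obtaining $B\to B_1$. Then $L_B$ is the pullback of $L_{B_1}$, and $\delta(\Gamma,B)>0$ for every exceptional $\Gamma$.

By (1.4.2) we can run an $L_B$-minimal model program. No step decreases $\delta$, and a contracted divisor acquires $\delta>0$. Theorem 2.2 therefore applies after each step. For $d=2$ the program terminates, and having no exceptional divisors is the same as being equidimensional. ∎

## §3. Subdividing: Miranda's algorithm with weights

We prove a statement which trades singularities against the dimension of the fibers. The equidimensional case is $k=1$.

**Theorem 3.1.** *Let $k$ be an integer with $1\le k\le d-1$. Every Calabi–Yau fibration has a model $\bar X\to B$ over a modification of $S$, with $\bar X$ and $B$ $\mathbb Q$-factorial, such that*
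$$\operatorname{mld}(\bar X)>\frac k{d-1}$$
*and every fiber has dimension less than $\dim X-d+k$.*

The case $k=d-1$ is Corollary 2.3. From now on $\epsilon=k/(d-1)<1$.

The mechanism is visible in the family $t_1x^3+t_2y^3+t_3z^3=0$. Three fibers of weight $1/3$ collide at the origin, and the fiber there is a plane. Blowing up this plane produces a divisor of smaller weight, namely $0$. We modify the base until no such improvement is possible.

**(3.2)** After blowing up $S_0$, there is a simple normal crossing divisor on $S_0$ outside which some resolution of the fibration is smooth. A *marked base* consists of:

- a projective simplicial toroidal modification $(B,\Sigma)$ of this pair;
- for each component $\Gamma_i$ of $\Sigma$, a divisor $E_i$ lying over $\Gamma_i$, of weight $a_i<\epsilon$ and multiplicity $m_i=m_{E_i}$.

Any other prime divisor of $B$ is marked with its preimage in the smooth family, which has weight $0$ and multiplicity $1$. Marked bases exist, since every $\Gamma$ carries a divisor of weight $0$. Put
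$$D=K_B+J+\Sigma-\sum_i\frac{1-a_i}{m_i}\Gamma_i,\qquad h_i(E)=\frac{1-a_i}{m_i}\operatorname{ord}_E\Gamma_i .$$
By (1.3.1), every $E$ lying over a divisor $\Gamma$ satisfies
$$o(E)+1-\operatorname{ord}_ED=a(E)+m_EA_{B,\Sigma}(\Gamma)+\sum_ih_i(E).\tag{3.2.1}$$
Here $A_{B,\Sigma}(\Gamma)$ is a nonnegative integer, which is zero exactly when $\Gamma$ is toroidal. For the marked divisors, (3.2.1) equals $1$.

Call $E$ *bad* if $\Gamma$ is toroidal, $a(E)<\epsilon$, and $h_i(E)<1-a(E)$ for all $i$.

**Lemma 3.3.** *There is a marked base with no bad divisor.*

*Proof.* For $\Gamma$ toroidal, with primitive vector $v_\Gamma$ in the cone complex, put
$$P(E)=\frac{m_Ev_\Gamma}{1-a(E)}.$$
Then
$$P(E)=\sum_i\frac{h_i(E)}{1-a(E)}\,P(E_i).$$
Attach to each maximal cone the absolute value of the determinant, in its own lattice, of the vectors $P(E_i)$ on its rays. There are finitely many weights below $1$, so these positive numbers have bounded denominators.

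If $E$ is bad, take the star subdivision at $v_\Gamma$ and mark $\Gamma$ with $E$. If $v_\Gamma$ already spans a ray, this only changes its mark. All coefficients in the expression for $P(E)$ are less than $1$. So each maximal cone containing $v_\Gamma$ is replaced by finitely many cones of strictly smaller determinant, and the other cones are unchanged. This can happen only finitely often. ∎

Fix a marked base as in Lemma 3.3.

**Lemma 3.4.** *There is a $\mathbb Q$-factorial model $\bar X\to B$ with $K_{\bar X}=\bar\pi^*D$ whose vertical prime divisors are exactly the marked ones. It satisfies $\operatorname{mld}(\bar X)>\epsilon$.*

*Proof.* We first check that (3.2.1) always exceeds $\epsilon$.

- If $\Gamma$ is not toroidal, it is at least $1$.
- If $\Gamma$ is toroidal and $a(E)\ge\epsilon$, it exceeds $\epsilon$ because some $h_i(E)$ is positive.
- If $\Gamma$ is toroidal and $a(E)<\epsilon$, it is at least $1$ because $E$ is not bad.

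Extend the smooth family over $B\setminus\Sigma$ to $g:Y\to B$, with $Y$ smooth and $g^{-1}(\Sigma)$ a simple normal crossing divisor containing all the $E_i$. Let $\Theta$ be $1-\epsilon$ times the sum of the unmarked components of $g^{-1}(\Sigma)$.

Then $R=K_Y+\Theta-g^*D$ is effective. Its vertical components are exactly those of $\Theta$. Lemma 2.1 contracts $R$ and gives $\bar X$. The log discrepancy of a vertical divisor over $\bar X$ is (3.2.1), and that of a horizontal one is $o(E)+1\ge1$. ∎

*Proof of Theorem 3.1.* As in [ACSS, §2], we bound the fibers by means of a log canonical pair. Suppose that a component $\Phi$ of the fiber over a point $b$ has codimension $n\le d-k$ in $\bar X$.

Let $\Gamma_1,\dots,\Gamma_d$ be the components of $\Sigma$ through $b$, completed if necessary by general very ample divisors through $b$. Their sum $\Sigma'$ is a toroidal boundary near $b$. The marks $E_i=\bar\pi^*\Gamma_i/m_i$ are $\mathbb Q$-Cartier Weil divisors containing $\Phi$, and the added ones have $a_i=0$.

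By (3.2.1) for $\Sigma'$, over a neighborhood of $b$ a vertical divisor $E$ has log discrepancy
$$A'(E)=a(E)+m_EA_{B,\Sigma'}(\Gamma)\ge0$$
with respect to $(\bar X,\sum(1-a_i)E_i)$. So this pair is log canonical there. Moreover, for each $i$,
$$\sum_{l\ne i}(1-a_l)>(d-1)(1-\epsilon)\ge n-1.\tag{3.5}$$

Apply (1.5.2) to a general slice transverse to $\Phi$. It shows that the cover making the $E_i$ Cartier is smooth at the generic point of a component over $\Phi$. Blow up that component. The resulting valuation restricts to $\lambda\operatorname{ord}_E$ on $\bar X$, for some divisor $E$ and some integer $\lambda\ge1$. It takes integer values $\mu_l\ge1$ on the $E_l$. We have
$$\lambda A'(E)=n-\sum_l(1-a_l)\mu_l,\qquad \lambda h_i(E)=(1-a_i)\mu_i .$$
So (3.5) gives
$$\lambda A'(E)+\lambda h_i(E)<1\quad\text{for every }i.$$

In particular $0\le A'(E)<a_i<\epsilon$ for every $i$. Hence no divisor was added to $\Sigma$, the divisor $\Gamma$ is toroidal, and $a(E)=A'(E)<\epsilon$. The last inequality also gives $h_i(E)<1-a(E)$. Thus $E$ is bad, a contradiction. ∎

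## §4. Collisions that cannot be removed

**Theorem 4.1.** *Let $d\ge3$ and $\epsilon>1/(d-1)$. There is a Calabi–Yau fibration over a base of dimension $d$ which has no equidimensional model with $\operatorname{mld}\ge\epsilon$. Its general fiber is terminal with $K\sim0$, and it is the Iitaka fibration of its total space.*

The example is an isotrivial family of quotients of products of Fermat hypersurfaces. We choose the monodromy so that, on the base of any such model, $d$ prescribed kinds of degenerate fiber must collide (Proposition 4.6). We then show that this collision contradicts equidimensionality.

**(4.2) Types.** We use the dictionary between group elements and valuations, as in [IR]. Write $\zeta(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. Let $g$ be an automorphism of finite order of a function field. A valuation $u$ has *type* $g$ if
$$u\big(g^*f-\zeta(u(f))f\big)>u(f)\quad\text{for all }f\ne0.$$
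The next two statements are seen on a smooth equivariant model where $u$ is a multiple of a divisor, along which $g$ acts as a reflection.

(4.2.1) Suppose $u$ has type $g$. Then $u$ determines $g$, and $g$ fixes the center of $u$ pointwise. The values of $u$ lie in $\frac1{\operatorname{ord}g}\mathbb Z$, and $ju$ has type $g^j$ for integers $j>0$. If $g$ multiplies a function $f$, or a top form $\omega'$, by $\zeta(\theta)$, then $u(f)$, respectively $A_{\omega'}(u)$, is congruent to $\theta$ modulo $\mathbb Z$.

(4.2.2) An extension of $\operatorname{ord}_E$ to a Galois cover has a type, which generates its inertia group. Types are preserved by restriction to a stable subfield, and by forming the product (Gauss) valuation $w\times\nu$ on a product of two varieties.

(4.2.3) If a valuation $u$ on a product restricts to $w$ and $\nu$ on the factors, then
$$A_{\omega_1\wedge\omega_2}(u)\ge A_{\omega_1}(w)+A_{\omega_2}(\nu),$$
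with equality exactly when $u=w\times\nu$. Indeed, realize $w$ and $\nu$ by smooth divisors, possibly empty. The difference is the log discrepancy of $u$ for the resulting normal crossing pair on the product.

**(4.3) The construction.** We may assume $\epsilon\le1$. Choose a rational $\alpha>0$ such that
$$\eta=\epsilon-\alpha-\frac1{d-1}>0,$$
and an integer $N>1/\alpha$. Put
$$N_d=N,\quad\theta_d=\frac1{N(d-1)};\qquad N_c=1,\quad\theta_c=\frac{1-\theta_d}{d-1}\quad(1\le c<d).$$
Thus $\sum\theta_c=1$, $\theta_d<\alpha$, and $\alpha+N_c\theta_c\le\epsilon-\eta$ for all $c$. Let $e$ be a common denominator of $\alpha$ and the $\theta_c$.

Write $Q_c=eq_1\cdots q_c$, where the primes $q_1<\dots<q_d$ are chosen successively so that
$$q_c>e/\alpha,\qquad q_c>3d\,Q_{c-1}/\eta .$$
The numbers $1-j/(em)$, with $1\le j\le e$ and $m\ge1$, together with $1$, form a DCC set. By (1.4.4), choose a prime $p>q_d$ such that no corresponding threshold in dimension $d$ lies in $[1-1/p,1)$. Put $M=pQ_d$, and note that $M>e+N/\alpha$.

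For $1\le c\le d$, let $I_c\subset\mathbb Q^d$ be the set of vectors
$$\Big(\frac{i_1}{q_c},\dots,\frac{i_{c-1}}{q_c},\frac1{eq_c},0,\dots,0\Big),\qquad i_1,\dots,i_{c-1}\in\{0,\dots,q_c-1\}.$$
Let $I_0$ consist of the standard basis vectors divided by $p$. Put $I=I_0\cup\dots\cup I_d$ and $G=(\mathbb Z/M)^I$, with generators $g_v$ for $v\in I$. For $g=\prod g_v^{k_v}$ with $0\le k_v<M$, put
$$k_c=\sum_{v\in I_c}k_v,\qquad \mathbf k=(k_1,\dots,k_d).$$

Let $C_0$ be a curve of genus two. Let $C\to C_0$ be the cyclic cover given by an $M$-th root $z$ of a local parameter at a point. We let $g_v$ act on $C^d$ by $z_i\mapsto\zeta(v_i)z_i$. Inspecting the $c$-th coordinate shows:
$$\text{if }g\text{ acts trivially on }C^d,\text{ then }eq_c\mid k_c\text{ for }1\le c\le d.\tag{4.3.1}$$

Let $W=W_1\times W_2$ be the product of the following Fermat hypersurfaces. The degree of each equals its number of variables.

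- $W_1$ has blocks of variables $x_1,\dots,x_d$, where $x_c$ has size $\theta_cM$. Its equation is $f_1(x_1)+\dots+f_d(x_d)=0$, of degree $M$.
- $W_2$ has a block $y_v$ for each $v\in I$, of size $2M$ if $v\in I_0$ and of size $\alpha M$ otherwise. It has one more block $y_*$, of size at least $2M$, chosen to make the total divisible by $M$.

The generator $g_v$ multiplies $y_v$ by $\zeta(1/M)$. If $v\in I_c$ with $c\ge1$, it also multiplies $x_c$ by $\zeta(N_c/M)$. It fixes the other variables. So it multiplies the volume form $\omega_W$ by $\zeta(\alpha+N_c\theta_c)$, or by $1$ if $v\in I_0$. Our fibration is
$$X=(W\times C^d)/G\longrightarrow S=C^d/G .$$

We normalize the values of a valuation on the homogeneous coordinates of each $W_i$ to have minimum zero. Put
$$\mu_c=N_ck_c-\min_iN_ik_i,\qquad\varphi(\mathbf k)=\alpha\sum_{c=1}^d k_c+\sum_{c=1}^d\theta_c\mu_c .$$

**Lemma 4.4.** *Let $w$ be a valuation of type $g$ on $W$.*

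*(4.4.1) If $A_W(w)\le1$, then $k_v=0$ for $v\in I_0$, and $\sum k_c\le1/\alpha$.*

*(4.4.2) If $A_W(w)<1$, then $A_W(w)=\varphi(\mathbf k)$ and $w=w'\times w''$. Here $w'$ is the monomial valuation on $W_1$ with value $\mu_c/M$ on each variable of $x_c$.*

*(4.4.3) For $v\in I\setminus I_0$ there is a valuation of type $g_v$ with $A_W\le\epsilon-\eta$.*

*Proof.* The coordinate hyperplanes cut a simple normal crossing divisor on $W$. So $A_W(w)$ is at least the sum of the values of all the variables, with equality exactly when $w$ is monomial.

Suppose $A_W(w)\le1$. All values lie in $\frac1M\mathbb Z$, so a block of size at least $2M$ contains a variable of value zero. Applying this to $y_*$ shows that the variables of $y_v$ have value at least $k_v/M$. This gives (4.4.1).

Let $\mu_c'/M$ be the least value in the block $x_c$. Then $\theta_c\mu'_c\le1$, so $\mu'_c\le e$. The integers $\mu_c'-N_ck_c$ are congruent modulo $M$ and lie in $[-N/\alpha,e]$. They are therefore equal, and $\mu_c'=\mu_c$.

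It follows that $A_W(w)\ge\varphi(\mathbf k)\ge0$. By (4.2.1) applied to $\omega_W$, the two numbers are congruent modulo $\mathbb Z$. If $A_W(w)<1$ they are equal, so $w$ is monomial with the stated values. Its center is a product of irreducible Fermat hypersurfaces, so these values determine it.

For (4.4.3), take the monomial valuation with values $N_c/M$ on $x_c$ and $1/M$ on $y_v$. ∎

The general fiber of $X\to S$ is $F=W/G_0$, where $G_0$ is the kernel of the action on $C^d$. By (4.3.1), $G_0$ preserves $\omega_W$. By (4.3.1) and (4.4.1), every nontrivial element of $G_0$ has age greater than $1$ at its fixed points. The Reid–Tai criterion shows that $F$ is terminal, with $K_F\sim0$. Since $S$ is of general type, $\kappa(X)=d$ by [V], and $X\to S$ is the Iitaka fibration.

**(4.5) Divisors on the base of a model.** Suppose that $\bar X\to B$ is an equidimensional model with $\operatorname{mld}(\bar X)\ge\epsilon$.

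By (1.4.2) and (1.4.3), $B$ has a small $\mathbb Q$-factorialization. By equidimensionality, the normalized main component of the pullback of $\bar X$ is a small modification of $\bar X$, and it is again equidimensional. So we may assume that $B$ is $\mathbb Q$-factorial.

Let $\tilde B$ be the normalization of $B$ in $\mathbb C(C^d)$. As $B$ has rational singularities and $C_0$ embeds in an abelian variety, $B\dashrightarrow C_0^d$ is a morphism. Hence so is the birational map $\tilde B\to C^d$.

Take $\Omega=(\omega_W\wedge\omega)^{\otimes e}$ and write $K_{\bar X}=\bar\pi^*(K_B+\Delta)$. For a valuation $\nu$ on $\tilde B$, let $A(\nu)$ be the log discrepancy of its restriction with respect to $(B,\Delta)$. By (4.2.3), a valuation $u$ on $W\times C^d$ with restrictions $w,\nu$ satisfies
$$A_{\bar X}(u)\ge A_W(w)+A(\nu),\tag{4.5.1}$$
with equality exactly when $u=w\times\nu$. Taking $w$ trivial shows that $A(\nu)>0$ for all nontrivial $\nu$.

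A valuation of type $g\in G$ is integer valued on $\mathbb C(X)$. If it is nontrivial, it therefore has $A_{\bar X}\ge\epsilon$. With (4.4.3) this gives
$$A(\nu)\ge\eta\quad\text{whenever }\nu\text{ has type }g_v,\ v\in I\setminus I_0.\tag{4.5.2}$$

Let $\tilde\Gamma\subset\tilde B$ be a prime divisor, with image $\Gamma\subset B$. Let $E$ be a component of $\bar\pi^{-1}(\Gamma)$. Extend $\operatorname{ord}_E$ to a valuation $u$ on $W\times C^d$ whose restriction $\nu$ has center $\tilde\Gamma$, and let $g$ be its type.

The two sides of (4.5.1) differ by an integer, by (4.2.1). The left side is $1$ and the right side is positive. Hence
$$u=w\times\nu,\qquad A(\nu)=1-\varphi(\mathbf k),\qquad\operatorname{coeff}_\Gamma\Delta=1-\frac{1-\varphi(\mathbf k)}{m_E}.\tag{4.5.3}$$
In particular $\Delta$ is effective and $(B,\Delta)$ is klt.

*The vector $\mathbf k$ and the valuation $\nu$ depend only on $\tilde\Gamma$.* Indeed, let $g',\mathbf k',\nu'$ come from another choice. Put $j=eA(\nu)$ and $j'=eA(\nu')$. These are integers in $[1,e]$, and $j'\nu=j\nu'$. So $g^{j'}$ and $g'^{\,j}$ act in the same way on $C^d$. By (4.3.1), $j'k_c\equiv jk_c'\pmod{q_c}$. Both sides lie in $[0,e/\alpha]$, so $j'\mathbf k=j\mathbf k'$. Since $\varphi$ is homogeneous,
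$$(1-\varphi(\mathbf k'))\,\varphi(\mathbf k)=(1-\varphi(\mathbf k))\,\varphi(\mathbf k').$$
Thus $j=j'$, and the claim follows. As $G$ is abelian, $\mathbf k$ depends only on $\Gamma$.

The *level* of $\Gamma$ is the largest $c$ with $k_c>0$, or $0$ if $\mathbf k=0$. We call $\Gamma$ a *$p$-divisor* if $p$ divides its ramification index in $\tilde B$. We record three consequences.

(4.5.4) If $\Gamma\not\subset\operatorname{Supp}\Delta$, then $g=1$ and $m_E=1$. So $\Gamma$ is unramified, and $u$ is the order along $W\times\tilde\Gamma$.

(4.5.5) If $\Gamma$ has level $\le c$, then $g^{Q_c}$ acts trivially on $C^d$. So $Q_c\nu$ is an integral multiple of $\operatorname{ord}_{\tilde\Gamma}$, and $A(\operatorname{ord}_{\tilde\Gamma})\le Q_c$.

(4.5.6) If $\Gamma$ is a $p$-divisor, then $p\mid m_E$, because $p\nmid Q_d$. So its coefficient in $\Delta$ is at least $1-1/p$. Raise the coefficients of the $p$-divisors to $1$, one at a time. By the choice of $p$, the resulting pair $(B,\Delta^+)$ is log canonical.

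Let $o\in C$ be the point at which $z$ was chosen as a parameter, and put $S_n=\{o\}^n\times C^{d-n}$. The flag $S_1\supset\dots\supset S_n$ defines a $G$-invariant lexicographic valuation with residue field $\mathbb C(S_n)$. Its center $P_n\subset\tilde B$ therefore maps birationally onto $S_n$. We get a flag
$$\tilde B=P_0\supset P_1\supset\dots\supset P_d .$$
We say that a divisor of $B$ *contains* $P_n$ if its preimage does. A divisor of level $c>n$ does not contain $P_n$: its type fixes its preimage pointwise but moves the $c$-th factor of $S_n$.

**Proposition 4.6.** *For $1\le n\le d$, every component of $\Delta$ containing $P_n$ is a $p$-divisor, and one of them, $\Gamma_n$, has level $n$.*

The prime $p$ serves to force a toric structure, in the spirit of [Mo].

*Proof.* By induction we have $\Gamma_1,\dots,\Gamma_{n-1}$. Pass to the geometric generic fiber of $\tilde B$ over the last $d-n$ factors of $C^d$, and identify its ground field with $\mathbb C$ over $\bar{\mathbb Q}$. A valuation on this fiber restricts to one on $\tilde B$ with the same type and log discrepancy.

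We may thus take $\tilde B$ and $B$ to have dimension $n$, with $P_n$ a point $\tilde b$ lying over $b\in B$. The Galois group of $\tilde B\to B$ fixes $\tilde b$. It contains the $g_v$ with $v\in I_n$, and it has $(\mathbb Z/p)^n$ as a quotient.

*Step 1: all components through $b$ are $p$-divisors.* Suppose one is not. By (1.5.1) for $\Delta^+$, the only $p$-divisors through $b$ are $\Gamma_1,\dots,\Gamma_{n-1}$. By (1.5.3), the analytic germ $(B,b)$ is simplicial toric, and these are $n-1$ of its $n$ boundary divisors.

The $(\mathbb Z/p)^n$-cover of this germ is connected. It is unramified in codimension one away from the $\Gamma_i$. By purity it gives a surjection onto $(\mathbb Z/p)^n$ from the local fundamental group $\mathbb Z^n$ of the torus. This surjection kills the primitive vector of the remaining boundary divisor, which is impossible.

*Step 2: a bound for $A$.* Let $H_\Gamma$ be the reduced preimage of a component $\Gamma$ of $\Delta$ through $b$, and put $H=\sum H_\Gamma$. By Step 1 and (4.5.4), $(\tilde B,H)$ is the crepant pullback of $(B,\Delta^+)$ near $\tilde b$. It is therefore log canonical there, and
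$$A(\nu)=A_{\tilde B,H}(\nu)+\sum_\Gamma A(\operatorname{ord}_{\tilde\Gamma})\,\nu(H_\Gamma).$$
Since $A>0$ and $A_{\tilde B}(\nu)=A_{\tilde B,H}(\nu)+\nu(H)$, the variety $\tilde B$ is klt near $\tilde b$.

Suppose that no divisor of level $n$ passes through $b$. Then (4.5.5) gives
$$A(\nu)\le Q_{n-1}A_{\tilde B}(\nu)\tag{4.6.1}$$
for every $\nu$ centered at $\tilde b$. We will contradict (4.5.2).

*Step 3: a chart.* Apply Lemma 1.5 to $H_{\Gamma_1},\dots,H_{\Gamma_{n-1}}$, using equations pulled back from $B$. This gives a cover $T\to\tilde B$ which is abelian over $B$, with eigenfunctions $t_1,\dots,t_{n-1}$.

Choose a point of $T$ over $\tilde b$, and a branch $\gamma$ of the curve $\{t=0\}$ at this point which maps into $P_{n-1}$. By (1.5.3) and the equivariant Morse lemma with parameters, there are two possibilities for the analytic germ of $T$:

- it is smooth, with coordinates $(t,x)$;
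- it is the hypersurface $xy=h(t)$, with $h(0)=0$ and $\gamma=\{t=y=0\}$.

In both cases the coordinates are eigenfunctions for the stabilizer of $\gamma$. Define an equivariant map $(\mathbb C^n,0)\to T$ by
$$t_i=s_is_n^2,\qquad x=s_n,$$
and in the second case $y=h(t)/s_n$. It is an open embedding where $s_n\neq0$. A generator of the canonical sheaf of $T$ is $dt\wedge dx$ or $dt\wedge dx/x$. It pulls back to $s_n^j\,ds$ with $j\le2(n-1)$.

For $i<n$, the preimage of $P_i$ in $T$ has pure codimension $i$, contains $\gamma$, and lies in $\{t_1=\dots=t_i=0\}$. Near a general point of $\gamma$ it therefore equals $\{s_1=\dots=s_i=0\}$. Hence, for $i\le n$, the function $z_i$ vanishes on $\{s_1=\dots=s_i=0\}$ but not on $\{s_1=\dots=s_{i-1}=0\}$.

Let $\operatorname{lex}(f)\in\mathbb Z^n$ be the lexicographically least exponent of $f$ in the variables $s$. Let $U$ be the matrix with rows $\operatorname{lex}(z_i)$. We have shown that $U$ is upper triangular, with positive integers on the diagonal.

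*Step 4: a valuation of small log discrepancy.* Put $\beta_n=1/(eq_nU_{nn})$. For $i=n-1,\dots,1$, choose $\beta_i\in(0,1/q_n]$ with $(U\beta)_i\in\frac1{q_n}\mathbb Z$. Then $U\beta\equiv v\pmod{\mathbb Z^n}$ for some $v\in I_n$. Let $\nu$ be the restriction to $\tilde B$ of the monomial valuation with values $\beta_i$ on the $s_i$. We claim that $\nu$ has type $g_v$.

The value group of $\operatorname{lex}$ on $\mathbb C(T)$ is $\mathbb Z^n$, as one sees from the $t_i$ and a function restricting to a parameter on $\gamma$. Its values on $\mathbb C(B)$ have the form $mU$, with $z^m$ an invariant monomial. These pair integrally with $\beta$, since $\langle mU,\beta\rangle\equiv\langle m,v\rangle$.

In residue characteristic zero, the inertia group of a valuation in a Galois extension is dual to the quotient of the value groups [ZS, VI, §12]. So some $\sigma\in\operatorname{Gal}(T/B)$ preserves $\operatorname{lex}$ and multiplies the leading term of every $f$ by $\zeta(\langle\operatorname{lex}f,\beta\rangle)$.

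This $\sigma$ preserves $\gamma$, so it acts diagonally on the chart, necessarily by $s_i\mapsto\zeta(\beta_i)s_i$. It multiplies $z_i$ by $\zeta(v_i)$, so it induces $g_v$ on $\tilde B$. The monomial valuation has type $\sigma$, and the claim follows.

Finally, $T\to\tilde B$ is étale in codimension one near $\tilde b$, so
$$A_{\tilde B}(\nu)\le\sum\beta_i+2(n-1)\beta_n<3d/q_n .$$
By (4.6.1) and the choice of $q_n$ we get $A(\nu)<\eta$. This contradicts (4.5.2). ∎

*Proof of Theorem 4.1.* The $p$-divisors $\Gamma_1,\dots,\Gamma_d$ all contain the point $P_d$. By (1.5.1), no other component of $\Delta$ does. By Step 2 above and (1.5.3), a finite cover $T$ of a neighborhood of $P_d$ is smooth, with coordinates $\tau_c$ cutting out the preimages of the $\Gamma_c$.

Let $\nu_c$ be the valuation of (4.5.3), extended to the divisor $\tau_c=0$. After taking roots of the $\tau_c$ we may assume $\nu_c(\tau_c)\le1$. Let $w_c'$ be the valuation on $W_1$ which (4.4.2) attaches to the vector $\mathbf k$ of $\Gamma_c$. The associated graded ring of the coordinate ring of $W_1$ for $w'_c$ is
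$$\mathbb C[x_1,\dots,x_d]\Big/\Big(\sum_{\mu_i=0}f_i\Big).$$
This gives two facts.

(a) *For $c<d$, the valuation $w'_c$ is zero on all nonzero forms in $\mathbb C[x_d]$, and $w_c'(f_c)\ge1$.* Indeed $\mu_d=0$ and $\mu_c=k_c\ge1$. Some other $\mu_i$ also vanishes, since otherwise $\varphi(\mathbf k)\ge(d-1)\alpha+1-\theta_d>1$.

(b) *Among forms of a given degree, $w_d'$ attains its maximum exactly on those in $\mathbb C[x_d]$.* Indeed $Nk_d>1/\alpha\ge k_i$, so $\mu_d>\mu_i$ for all $i<d$.

Let $X'\to T$ be the normalization of $\bar X$ in $\mathbb C(W\times T)$. It is projective and equidimensional. Its horizontal prime divisors are divisors of $W\times T$, because $F$ is terminal. By (4.5.4), its vertical prime divisors away from $\tau_1\cdots\tau_d=0$ are pullbacks from $T$. By (4.5.3) and (4.2.3), those over $\tau_c=0$ are given by finitely many valuations $w_c'\times w''_{cj}\times\nu_c$. Only the middle factor depends on $j$.

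Take a relatively very ample divisor on $X'$. Since $\operatorname{Pic}W=\mathbb Z^2$, it pulls back to some $\mathcal O(l,l')$ on the generic fiber of $W\times T\to T$, with $l,l'>0$. Let $\mathcal R=\bigoplus\mathcal R_m$ be its section ring after base change to $\mathbb C[[\tau]]$. Passing to a multiple, we may assume that $M\mid l$ and that $\mathcal R$ is generated in degree one.

By the description of the divisors, $\mathcal R_m$ consists of the Laurent series in $\tau$ whose terms $s\tau^\lambda$, with $s\in H^0(W,\mathcal O(ml,ml'))$, satisfy
$$\lambda_c\ge-\mathcal F_c(s)\ \text{ for all }c,\qquad\mathcal F_c(s)=\min_j\frac{(w_c'\times w_{cj}'')(s)+m\rho_{cj}}{\nu_c(\tau_c)}.$$
Here the $\rho_{cj}$ are constants.

Let $\lambda_0$ be the least exponent of $\tau_d$ in $\mathcal R_1$. Then $m\lambda_0$ is the least exponent in $\mathcal R_m$, and we call the terms with this exponent *extremal*. Considering powers of $s$ shows that $\mathcal F_d(s)\le-m\lambda_0$ for all nonzero $s$ of degree $m$. So in an extremal term, $s$ maximizes $\mathcal F_d$.

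Each $\mathcal F_c$ is the tensor product of the filtration defined by $w'_c$ with a filtration on the sections of $W_2$. By (b), the $W_1$-part of an extremal term lies in $\mathbb C[x_d]$. By (a), the conditions for $c<d$ then involve only its $W_2$-part. So the extremal part of $\mathcal R_m$ is
$$\mathbb C[x_d]_{ml}\otimes\mathcal N_m\cdot\tau_d^{m\lambda_0},$$
where $\mathcal N_m$ is a nonzero finite module over $\mathbb C[[\tau_1,\dots,\tau_{d-1}]]$. Generation in degree one gives $\mathcal N_m=\mathcal N_1^m$.

For $\psi\in\mathcal N_1$ consider the section
$$\xi=f_d^{\,l/M}\,\psi\,\tau_d^{\lambda_0}=-\sum_{c<d}f_c\,f_d^{\,l/M-1}\,\psi\,\tau_d^{\lambda_0}\in\mathcal R_1 .$$
Since $w_c'(f_c)\ge1\ge\nu_c(\tau_c)$, the $c$-th summand lies in $\tau_c\mathcal R_1[1/\tau_d]$. Hence $\xi$ vanishes over the punctured $\tau_d$-axis.

The preimage of this axis is cut out by $d-1$ equations. By equidimensionality, none of its components lies in the closed fiber. So $\xi$ vanishes on the closed fiber as well, and it is nilpotent modulo $(\tau_1,\dots,\tau_d)\mathcal R$.

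Applying this to generators of $\mathcal N_1$, we find that for large $m$
$$f_d^{\,ml/M}\,\mathcal N_m\,\tau_d^{m\lambda_0}\subset(\tau_1,\dots,\tau_d)\,\mathcal R_m .$$
Comparing extremal parts gives $\mathcal N_m=(\tau_1,\dots,\tau_{d-1})\mathcal N_m$. This contradicts Nakayama's lemma. ∎

## §5. Two last remarks

**(5.1)** The obstruction in §4 comes from fractional weights. Suppose that all weights are integers, as happens when $r=1$ and the moduli part $J$ is integral. Then an equidimensional terminal model exists for every $d$.

For $d=2$ this is Corollary 2.3. For $d\geq3$, take the model of Lemma 3.4, in which all $a_i$ vanish. As no divisor is bad, (3.2.1) is always at least $1$. Equality holds only if $\Gamma$ is a divisor on $B$ and $E$ has the same multiplicity as its mark.

A $\mathbb Q$-factorial terminalization therefore has no exceptional divisors over $B$, and the divisors $\bar\pi^*\Gamma_i/m_i$ pull back to integral divisors on it. The pair used in the proof of Theorem 3.1 now has $d$ coefficients equal to one, and (1.5.1) gives equidimensionality.

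**(5.2)** We have proved that the constant in Theorem 3.1 is optimal for $k=1$ and $d\geq3$. We have not proved optimality for $k\ge2$. The fibers in Theorem 4.1 have large dimension, so that theorem does not determine the best constant for a prescribed kind of fiber, such as K3 surfaces.
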